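# Order and Chaos in Nonlinear Arabesques: Topological Entropy and the Parity of the Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arabesques are conservative systems built as closed chains of negative 2-element circuits. Their mixture of quasi-periodic and chaotic motion has so far been observed only numerically. We prove that this mixture occurs in infinitely many dimensions, for the original equations and without computer assistance. With one cubic nonlinearity, the topological entropy is zero in dimensions 4 and 6 and infinite in every even dimension $n\ge8$. In every odd dimension it is finite, because the bounded trajectories fill a compact set. With $n$ cubic nonlinearities, the entropy is positive whenever 4 divides $n$, and for $n=4$ invariant tori occupy positive volume.

## 1. Introduction

A circuit is a set of entries of the Jacobian matrix whose indices form a cycle, and its sign is the sign of their product. Thomas [1981] proposed to read the qualitative behavior of a system from these signs. Antonopoulos *et al.* [2013] applied this approach to closed chains of negative 2-element circuits. Their system A1_$n$D is the case $\sigma=1$ of

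$$\dot x_1=x_2^3-x_0,\qquad \dot x_k=x_{k+1}-x_{k-1}\quad(2\le k\le n),\qquad x_{k+n}=\sigma x_k. \tag{1}$$

For even $n$, the case $\sigma=-1$ is their variant without positive circuits. Their system A2_$n$D is

$$\dot x_k=x_{k+1}^3-x_{k-1},\qquad x_{k+n}=x_k. \tag{2}$$

They found numerically that A1_3D has quasi-periodic and chaotic trajectories in compact domains, outside which trajectories escape. They reported similar behavior for A2_3D, and regular trajectories for A2_4D. Later work concentrated on the related labyrinth systems [Basios & Antonopoulos, 2019; Basios *et al.*, 2020]. We know of no proof of chaos, of KAM tori or of confinement for (1) or (2).

Let $h_{\rm top}$ denote the supremum of the topological entropy of the flow over compact invariant sets. We call a system chaotic if $h_{\rm top}>0$.

**Theorem 1.** *Consider system (1) with $n\ge3$.*

*(a) For $(n,\sigma)=(4,\pm1)$ and $(6,1)$, $h_{\rm top}=0$.*

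*(b) In all other even-dimensional cases, $h_{\rm top}=\infty$. More precisely, there is a quartic first integral $H$, and every level $H=E$ with $E$ large contains a compact invariant set of entropy at least*

$$\frac{\omega}{24\pi}\ln E-C_n,\qquad \omega=\max\Big\{2\sin\frac{\pi j}{n-2}:\ 1\le j\le \frac n2-2,\ (-1)^j=\sigma\Big\}.$$

*(c) If $\sigma=1$, $n\ge8$ is even and $n/2+1$ is prime, there are also quasi-periodic trajectories with at least $n/4$ independent frequencies.*

*(d) If $\sigma=1$ and $n$ is odd, the trajectories bounded for all $t\in\mathbb R$ fill a compact set, so $h_{\rm top}<\infty$. Almost every other point has an unbounded forward trajectory.*

**Theorem 2.** *System (2) is chaotic whenever 4 divides $n$. For $n=4$, quasi-periodic invariant 2-tori fill a set of positive volume in every neighborhood of each of the steady states $\pm(1,0,1,0)$, $\pm(0,1,0,1)$.*

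In dimension three we thus prove the observed confinement, but not the observed chaos.

The next section collects the tools, and Sec. 3 applies them. Throughout, $c$ and $C$ denote positive constants that may depend on $n$.

## 2. Methods for establishing regular and chaotic motion

### 2.1. A criterion for positive entropy

Our return maps have neutral directions, along which a trajectory may drift out of the chaotic region. We spend part of the freedom of the symbolic dynamics on correcting this drift. The same idea underlies the blenders of Bonatti & Díaz [1996] and the treatment of reversible tangles by Homburg *et al.* [2022]. We use it in an anti-integrable setting [Aubry & Abramovici, 1990].

Let a flow visit cross-sections $\Sigma_1,\dots,\Sigma_m$ cyclically, one round taking time at most $T$. On $\Sigma_i$ take a box $U_i\times W_i$ with coordinates $X=(u,v)$, where $U_i$ is a compact interval and $W_i$ a compact convex body.

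To the passage $\Sigma_i\to\Sigma_{i+1}$ attach finitely many *labels* $\alpha$ in a compact interval $U_i^0\subset\operatorname{int}U_i$, and affine maps $L_\alpha$ with Lipschitz constant at most $K$. Assume that the equations

$$u=\alpha+f_\alpha(X,\hat X),\qquad \hat v=L_\alpha v+g_\alpha(X,\hat X) \tag{3}$$

imply that the passage takes $X$ to $\hat X=(\hat u,\hat v)$. Assume also that a given pair satisfies (3) for at most one label.

Consider the following game. A player who knows $v$ picks $\alpha$. An opponent then replaces $v$ by any point within $\vartheta$ of $L_\alpha v$.

**Lemma 1.** *Suppose that, from some starting point, the player can keep the $\vartheta$-ball about $v$ inside the sets $W_i$ forever, while retaining at least $M_i$ choices at each visit to $\Sigma_i$. There is $\eta>0$, depending only on the boxes, the $U_i^0$, $K$ and $\vartheta$, with the following property. If all $f_\alpha,g_\alpha$ have $C^1$ norm at most $\eta$, the flow has a compact invariant set of entropy at least $T^{-1}\ln(M_1\cdots M_m)$.*

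*Proof.* Let $v=G(u)$ be a graph over $U_i$ with Lipschitz constant $O(\eta)$, and regard its value at the midpoint as the position in the game. Choose an admissible label and any $\hat u\in U_{i+1}$. Substitute $v=G(u)$ and $\hat v=L_\alpha G(u)+e$ in (3).

The map $(u,e)\mapsto(\alpha+f_\alpha,g_\alpha)$ is a contraction of $\{|u-\alpha|\le\eta,\ |e|\le\eta\}$. Its fixed point defines a graph $\hat v=\hat G(\hat u)$ consisting of successors of points of $G$. This graph is $C\eta$-Lipschitz, with one constant $C$ for all 1-Lipschitz graphs $G$. It lies within $O(\eta)\le\vartheta$ of the image of the old position under $L_\alpha$. So the construction, started from a constant graph, continues indefinitely.

Hence at least $(M_1\cdots M_m)^\ell$ label words of $\ell$ rounds are realized. Subwords of realized words are realized. The bi-infinite sequences all of whose subwords are realized therefore form a subshift of entropy at least $\ln(M_1\cdots M_m)$ per round. By compactness, each such sequence belongs to a bi-infinite orbit. The return map on these orbits has the subshift as a factor, and Abramov's formula gives the bound for the flow. ∎

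### 2.2. Invariant tori

We use the KAM theorem in the following form [Moser, 1973; Pöschel, 1982; Sevryuk, 1986].

Let an analytic system on $\mathbb R^{2d}$ have a steady state at $0$ with eigenvalues $\pm i\omega_1,\dots,\pm i\omega_d$, the $\omega_j$ being rationally independent. Let the system be Hamiltonian, or reversible under a linear involution with $d$-dimensional fixed space. Suppose that the frequencies of its cubic Birkhoff normal form have nonsingular Jacobian with respect to the squared amplitudes. Then every neighborhood of $0$ contains a set of positive measure of analytic invariant $d$-tori with Diophantine frequencies.

### 2.3. Conserved quantities of the even chains

Put $y=x_2$ and $g=y^3-y$. System (1) reads $\dot x=Jx+ge_1$, with $J$ skew-symmetric. Let $n=2N$ and $s_j=x_{2+2j}+x_{2-2j}$ for $1\le j\le N-1$, so that $s_{N-j}=\sigma s_j$. Differentiating twice gives

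$$\ddot y=s_1-s_0,\qquad \ddot s_j=s_{j+1}-2s_j+s_{j-1},\qquad s_0:=y+y^3,\quad s_N:=\sigma s_0. \tag{4}$$

For $n=4$ this is $\ddot y+y+y^3=0$ if $\sigma=-1$, and $\ddot y+3y+y^3=\text{const}$ if $\sigma=1$.

For $N\ge3$ set $e=(1,0,\dots,0,\sigma)\in\mathbb R^{N-1}$ and $q=s+ye$. Then

$$\ddot q=-\Delta(q-ye),\qquad \ddot y+y+y^3=\tfrac12\,e\cdot(q-ye),$$

where $\Delta$ is the Laplacian of a path of $N-1$ vertices with free ends. Its normalized eigenvectors of parity $\sigma$, with eigenvalues $\omega_j^2$, are given by

$$\phi_j(k)\propto\cos\frac{\pi j(k-1/2)}{N-1},\qquad \omega_j=2\sin\frac{\pi j}{n-2},\qquad 0\le j\le N-2,\quad(-1)^j=\sigma .$$

All the numbers $m_j=(e\cdot\phi_j)^2/2$ are positive. Writing $q=\sum(e\cdot\phi_j)q_j\phi_j$, we obtain

$$\ddot y+y+y^3=\sum_j m_j(q_j-y),\qquad \ddot q_j=\omega_j^2(y-q_j). \tag{5}$$

The mode $q_0$ occurs only for $\sigma=1$. It is proportional to the sum of the even variables, and hence constant. System (5) is Hamiltonian, with

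$$H=\frac{\dot y^2}2+\frac{y^2}2+\frac{y^4}4+\sum_j\frac{m_j}{2}(q_j-y)^2+\sum_{j\ne0}\frac{m_j\dot q_j^2}{2\omega_j^2}.$$

For $\sigma=1$ the sum of the odd variables has derivative $g$ and may drift. We measure it by

$$D=-\frac1{2+m_0}\Big(\sum_{k\ \rm odd}x_k+\dot y+\sum_{j\neq0}\frac{m_j\dot q_j}{\omega_j^2}\Big).$$

By (5), $\dot D=y$ when $q_0=0$.

Let $\Pi x$ consist of the phase variables of (5), together with $D$ when $\sigma=1$. The map $\Pi$ is linear. It is onto, since the even variables are free, their velocities are subject only to $\dot q_0=0$, and for $\sigma=1$ adding a constant to the odd variables changes only $D$.

**Lemma 2.** *A trajectory of (1) is a linear function of $\Pi x(t)$ and of free harmonic oscillations. Consequently, every compact invariant set of the $\Pi$-variables is the image of a compact invariant set of (1).*

*Proof.* For $e^{in\theta}=\sigma$ let $\chi_\theta=\sum_{k\bmod n}x_{k+2}e^{-ik\theta}$. Then $\dot\chi_\theta=2i\sin\theta\,\chi_\theta+e^{i\theta}g$. Hence $e^{-i\theta}\chi_\theta+e^{i\theta}\chi_{\pi-\theta}$ oscillates freely, with constant modulus.

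The sum $S=\chi_\theta+\chi_{\pi-\theta}$ satisfies

$$\operatorname{Re}S=2y+\sum_{j=1}^{N-1}s_j\cos2j\theta,\qquad \frac{d}{dt}\operatorname{Re}S=-2\sin\theta\,\operatorname{Im}S.$$

If $\sin\theta\ne0$, then $S$ is a linear function of $\Pi x$, and the two combinations determine $\chi_\theta$. The modes with $\sin\theta=0$ are determined by $\Pi x$ through $q_0$ and $D$.

To lift a compact invariant set, take its preimage and bound the moduli of the free oscillations by a large constant. ∎

## 3. Study of the nonlinear arabesques

### 3.1. One cubic nonlinearity (systems A1_$n$D)

#### 3.1.1. Regular motion in even dimensions

In the cases of Theorem 1(a), $y$ solves an autonomous Duffing equation with a conserved parameter. This factor has zero entropy. The difference of two trajectories with the same $y(t)$ solves $\dot x=Jx$ and has constant norm, so the fibers have zero entropy as well. The entropy of an extension is at most that of the factor plus the supremum over the fibers [Bowen, 1971]. This proves (a).

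For (c), take $q_0=0$. The linearization of (4) at the origin is a free path of $N+1$ vertices. Its symmetric modes have frequencies $2\sin(\pi k/(N+1))$, $1\le k\le N/2$, and each has a nonzero $y$-component. These frequencies are rationally independent, because the primitive roots of unity of the prime order $N+1$ are.

With $y=\sum A_k\cos\theta_k$, the average of $y^4/4$ is

$$\tfrac3{32}\Big[2\Big(\sum A_k^2\Big)^2-\sum A_k^4\Big].$$

This is a nondegenerate quadratic form in the $A_k^2$, so Sec. 2.2 applies. The tori can be constructed in the quotient by $x\mapsto-x$. They are then symmetric, and $y$ has zero mean on them. The frequencies being Diophantine, $D$ is quasi-periodic too. Lemma 2 gives (c).

#### 3.1.2. Chaos at high energy

We now prove (b). Take $q_0=0$ if $\sigma=1$, and put almost all the energy in the mode $q_*$ of highest frequency $\omega$. This mode acts on $y$ as a strong, relatively slow force. The action of the fast oscillations of $y$ is nearly conserved, except when the force changes sign. For an externally driven oscillator this picture is due to Eilenberger & Schmidt [1992]. Here we need it with $C^1$ error bounds, and we must also control the other modes and the drift.

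**Scaling.** Write $q_*=A\sin\psi$ and $\dot q_*=\omega A\cos\psi$, so that $\dot\psi=\omega(1-y\sin\psi/A)$. For the other modes put $Z_j=(\dot q_j+i\omega_jq_j)/\omega_j^2$, and put $Z_0=D\in\mathbb R$ if $\sigma=1$. Then $\dot Z_j=i\omega_jZ_j+y$. The ratios $\nu_j=\omega_j/\omega$ are distinct and lie in $[0,1)$.

Define $\varepsilon$, $\Lambda$ and new variables by

$$E=\frac{\omega^6}{2m_*\varepsilon^8},\qquad \Lambda=\varepsilon^{-1/3},\qquad y=\frac{\omega Y}\varepsilon,\qquad \dot y=\frac{\omega^2V}{\varepsilon^2},\qquad \psi=\varepsilon\tau .$$

On the domain $|Y|\le C\Lambda$, $|V|\le C\Lambda^2$, $|Z|\le C\Lambda^4$, the equation $H=E$ gives $m_*A=\omega^3\varepsilon^{-4}+O(\varepsilon^{-4/3})$. Hence $\dot\psi=\omega(1+O(\varepsilon^{8/3}))$. With primes denoting $d/d\tau$, we get

$$Y'=V,\qquad V'=-Y^3+\frac{\sin\varepsilon\tau}{\varepsilon},\qquad Z_j'=i\varepsilon\nu_jZ_j+Y, \tag{6}$$

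up to remainders $O(\varepsilon^{5/3})$. The remainders are holomorphic, with the same bound, when the real coordinates are complexified. By Cauchy's estimate, each $Z$-derivative gains a factor $\varepsilon^{4/3}$. We also allow $\varepsilon=0$, meaning the limit equation

$$Y''+Y^3=\tau. \tag{7}$$

**Adiabatic variables.** For $0<\tau\le\tau_m=\pi/2\varepsilon$ set

$$a=\Big(\frac{\sin\varepsilon\tau}\varepsilon\Big)^{1/3},\qquad\Omega=\sqrt3\,a,\qquad\mu=\Omega^{-3/2},$$

$$\xi=\Omega^{1/2}(Y-a),\qquad \upsilon=\Omega^{-1/2}(V-a')+\frac{\Omega'\xi}{2\Omega^2}.$$

Uniformly in $\varepsilon$, we have $a\asymp\tau^{1/3}$, $a'=O(\tau^{-2/3})$ and $a''=O(\tau^{-5/3})$. For $\tau\geq1$ and bounded $(\xi,\upsilon)$, substitution gives

$$\xi'=\Omega\upsilon+O(\tau^{-3/2}),\qquad \upsilon'=-\Omega(\xi+\sqrt3\mu\xi^2+\mu^2\xi^3)+O(\tau^{-3/2}). \tag{8}$$

For $\varepsilon=0$ the first remainder vanishes, and the second is $O(\tau^{-3/2}(1+|\xi|))$ globally.

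The oscillator $\ddot x+x+\sqrt3x^2+x^3=0$ at small amplitude $r$ has, to leading order, frequency $1+(\frac38-\frac54)r^2$ and mean value $-\frac{\sqrt3}2r^2$. Apply its normalizing transformation through degree four to $(\mu\xi,\mu\upsilon)$. For $\tau\ge L$, with $L$ large, this gives coordinates $re^{i\theta}=\xi-i\upsilon+O(\mu)$ in which

$$\xi=r\cos\theta+\mu r^2\big(\partial_\theta P(\theta)-\tfrac{\sqrt3}2\big)+O(\mu^2),$$

where $P$ is a trigonometric polynomial. The omitted terms are $O(\Omega\mu^4)=O(\tau^{-5/3})$, and the time dependence of the transformation contributes $O(\mu')=O(\tau^{-3/2})$. With $\tilde Z_j=Z_j-\mu r\sin\theta-\mu^2r^2P(\theta)$ we obtain

$$\begin{aligned}r'&=O(\tau^{-3/2}),\\ \theta'&=\Omega-\tfrac78\Omega^{-2}r^2+O(\tau^{-3/2}),\\ \tilde Z_j'&=i\varepsilon\nu_j\tilde Z_j+a-\tfrac{\sqrt3}2\Omega^{-2}r^2+O(\tau^{-7/6}).\end{aligned} \tag{9}$$

The first estimate holds on bounded sets. When $r$ is also bounded away from zero, all three hold together with first derivatives.

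Let $\delta$ denote a derivative with respect to initial data, with $\delta Z(0)=O(\Lambda)$. Put

$$\mathcal N=|\delta\theta|+\sum_j|e^{-i\varepsilon\nu_j\tau}\delta\tilde Z_j-\delta Z_j(0)|.$$

Then (9) gives

$$|\delta r'|\le C\tau^{-3/2}(|\delta r|+\mathcal N+\varepsilon),\qquad \mathcal N'\le C\tau^{-2/3}|\delta r|+C\tau^{-7/6}(\mathcal N+\varepsilon).$$

By Gronwall's inequality, $\mathcal N(\tau)\le C(\mathcal N(L)+\varepsilon+\tau^{1/3}\sup_{[L,\tau]}|\delta r|)$. Insert this in the first inequality and apply Gronwall's inequality again. With $S=|\delta r(L)|+\mathcal N(L)+\varepsilon$, the result is

$$|\delta r'|\le CS\tau^{-7/6},\qquad \mathcal N\le CS\tau^{1/3}, \tag{10}$$

where $C$ does not depend on $L$ or $\varepsilon$.

**Lemma 3.** *Along the solution of (7) with $(Y,V)(0)=p$, the amplitude $r$ tends to a limit $\rho(p)$. Put $I_\pm(Y,V)=\rho(\pm Y,V)^2$. There is a point $p_*$ at which $I_+=I_-=I_*>0$ and near which $(I_+,I_-)$ are $C^1$ coordinates.*

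*Proof.* **Step 1: the function $\rho$.** With $x=\mu\xi$, let

$$\mathcal K=\tfrac12\upsilon^2+\xi^2\big(\tfrac12+\tfrac{x}{\sqrt3}+\tfrac{x^2}4\big)\ \ge\ \tfrac12\upsilon^2+\tfrac16\xi^2 .$$

We have $\mu'/\mu=-1/(2\tau)$ and $-(x/\sqrt3+x^2/2)\le\min(1/6,|x|)$. So (8) gives

$$\mathcal K'\le\frac{\min(1,6|x|)}{2\tau}\,\mathcal K+C\tau^{-3/2}(1+\mathcal K).$$

This first yields $\mathcal K=O(\tau^{1/2})$, hence $x=O(\tau^{-1/4})$, and then $\mathcal K=O(1)$. Thus (9) applies, and $r=\rho+O(\tau^{-1/2})$ locally uniformly in $p$. In particular $\rho$ is continuous.

It is also proper: integrating (9) backwards, $\rho\le R$ implies $r(L)\le R+1$ for some $L=L(R)$. Where $\rho>0$, (10) shows that $\rho$ is $C^1$ and that $\partial\rho/\partial r(L)=1+O(L^{-1/6})$. Hence $\nabla\rho\ne0$ there.

**Step 2: $\rho>0$ on the line $Y=0$.** Suppose that $Y(0)=0$ and $\rho=0$, and let $\tau_0\ge0$ be the last zero of $Y$. Put

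$$d=Y-a,\qquad \mathcal E=\tfrac12d'^2+d^2(\tfrac32a^2+ad+\tfrac14d^2).$$

Since $r=O(\tau^{-1/2})$, we have $\mathcal E\to0$. For $\tau>\tau_0$,

$$\mathcal E'=a'd^2(3a+d)-a''d'\ge-|a''|\sqrt{2\mathcal E}.$$

Therefore $\sqrt{2\mathcal E}\le\int_\tau^\infty|a''|=a'$, and in particular $0\le Y'\le2a'$. At a positive zero of $Y$ we have $2\mathcal E\ge\frac32a^4$, which forces $\tau_0<1$.

At $\tau=1$ we get $Y'(1)\le\frac23$ and $d^2(3+2d+d^2/2)\le\frac19$. The latter gives $-\frac13\le d\le27^{-1/2}$, so $k=Y(1)$ lies in $[\frac23,1.193]$. With $l=1-\tau_0$, Taylor's formula gives

$$0=k-lY'(1)+\int_{\tau_0}^1(\tau-\tau_0)(\tau-Y^3)\,d\tau\ \ge\ k-\frac{2l}3+\frac{l^2}2-\frac{l^3}6-\frac{k^3l^2}2.$$

The right side decreases in $l$, so it is at least $k-\frac13-\frac12k^3$. This concave function is positive at both $\frac23$ and $1.193$, a contradiction.

**Step 3: the point $p_*$.** Let $V_0$ be the largest minimizer of $\rho(0,\cdot)$. There $\rho_V=0$, so $\rho_Y\neq0$. Arbitrarily close to $V_0$ on the right there are points with $\rho_V>0$. Take one of them, with $\rho_Y\ne0$, as $p_*$. The Jacobian of $(I_+,I_-)$ there is $8\rho^2\rho_Y\rho_V\ne0$. ∎

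**The return map.** Define

$$G_j=\int_0^{\tau_m}e^{-i\varepsilon\nu_j\tau}a\,d\tau,\qquad Z_j^*=-\frac{\operatorname{Re}(e^{i\pi\nu_j/2}G_j)}{\cos(\pi\nu_j/2)}=O(\Lambda^4).$$

Start (6) at $\tau=0$ with $p=(Y,V)$ near $p_*$ and $Z=Z^*+\Lambda z$, where $z$ is bounded. By (9) the solution stays in our domain up to $\tau_m$. At that time,

$$\begin{aligned}r^2&=I_+(p)+o(1),\\ \theta&=\theta_\varepsilon+\Lambda\big(\beta I_+(p)+o(1)\big),\\ Z_j&=e^{i\pi\nu_j/2}\Big(Z_j^*+G_j+\Lambda\big(z_j+\gamma_jI_+(p)+o(1)\big)\Big).\end{aligned} \tag{11}$$

Here $\theta_\varepsilon$ is a constant, $o(1)$ refers to the $C^1$ norm in $(p,z)$ as $\varepsilon\to0$, and

$$\beta=-\frac7{24}\int_0^{\pi/2}\frac{d\psi}{\sin^{2/3}\psi},\qquad\gamma_j=-\frac{\sqrt3}6\int_0^{\pi/2}\frac{e^{-i\nu_j\psi}\,d\psi}{\sin^{2/3}\psi}.$$

To see this, note that (6) converges to (7) in $C^1$ on bounded time intervals. By (9) and (10), $r$ changes by $O(\tau^{-1/6})$ in $C^1$ after time $\tau$, uniformly in $\varepsilon$. So $r(\psi/\varepsilon)\to\rho(p)$ boundedly in $C^1$ for each $\psi\in(0,\pi/2]$. Now integrate the last two equations of (9) by dominated convergence. By (10), their remainders contribute $O(\varepsilon^{-1/6})=o(\Lambda)$ in $C^1$.

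At $\tau_m$, the polar coordinates of $\xi-i\upsilon$ differ from $(r,\theta)$ by $O(\mu\Lambda)=O(\varepsilon^{1/6})$ in $C^1$. We may therefore use them in (11).

Time reversal acts by

$$(\psi,Y,V,Z)\mapsto(\pi-\psi,Y,-V,-\bar Z),$$

and at $\psi=\pi/2$ it sends $\theta$ to $-\theta$. Using the symmetry $x\mapsto-x$, write a state at $\psi=\pi$ as $-(\hat Y,\hat V,\hat Z)$. Its reversal is $(-\hat Y,\hat V,\bar{\hat Z})$ at $\psi=0$, to which (11) applies with $I_-(\hat p)$ in place of $I_+(p)$.

The two half-trajectories join when their amplitudes agree, their phases add to a multiple of $2\pi$, and their values of $Z$ are related by $Z\mapsto-\bar Z$. By the choice of $Z^*$, these conditions read

$$I_+=\alpha+o(1),\qquad \hat I_-=\alpha+o(1),\qquad \hat z=Rz+b\alpha+o(1). \tag{12}$$

The label $\alpha$ runs through an arithmetic progression of step $\pi/(|\beta|\Lambda)$, and the errors do not depend on it. Moreover,

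$$R=\operatorname{diag}(-e^{i\pi\nu_j}),\qquad b_j=\frac{e^{i\pi\nu_j/2}}{\sqrt3}\int_0^{\pi/2}\frac{\cos\big(\nu_j(\pi/2-\psi)\big)}{\sin^{2/3}\psi}\,d\psi\ne0 .$$

This is the form (3), with $u=I_+$ and $v=(I_-,z)$.

**Steering.** As a real-linear map, $R$ has simple eigenvalues, none equal to 1. The vector $b$ has a nonzero component along each eigenvector, so the pair $(R,b)$ is controllable. By pole placement there is a linear functional $\ell$ for which $R+b\ell$ is nilpotent. Choose a norm with $\|R+b\ell\|\le\frac12$, and put $z_*=(1-R)^{-1}bI_*$.

The player may pick any label within a small fixed distance $\kappa$ of $I_*+\ell(z-z_*)$. This preserves the inequality $|z-z_*|\le4|b|\kappa$ against errors of size $|b|\kappa$, and it keeps the labels near $I_*$. If there is no variable $z$, he simply picks labels within $\kappa$ of $I_*$.

He has at least $c\Lambda$ choices per passage, and a passage lasts $(\pi/\omega)(1+O(\varepsilon^{8/3}))$. Since $\ln\Lambda=\frac1{24}\ln E+\text{const}$, Lemmas 1 and 2 prove Theorem 1(b).

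#### 3.1.3. Confinement in odd dimensions

Let $n=2m+1$. The eigenvalues $2i\sin(2\pi k/n)$ of $J$ are now distinct, and $e_1$ is a cyclic vector. In controller form there is therefore a linear function $w$ of $x$ such that $w,\dot w,\dots,w^{(n-1)}$ are linear coordinates and

$$P(\partial_t)w=y^3-y,\qquad y=(1-Q(\partial_t))w. \tag{13}$$

Here $P$ is the characteristic polynomial of $J$, and $Q$ is that of the open chain on the sites $3,\dots,n$. The two terms of the cofactor $1-Q$ come from the two paths from site 1 to site 2. Both $P$ and $Q$ are real, monic and odd.

Hence $Q-1$ has no imaginary root. So $z=(w,\dots,w^{(n-3)})$ satisfies $\dot z=Bz-ye$, with $B$ hyperbolic and $e=(0,\dots,0,1)$.

Take a trajectory bounded on $\mathbb R$. Put $\mathcal E=\dot y^2/2+y^4/4$ and $R=\sup\mathcal E^{1/4}$. Hyperbolicity gives $|z|\le CR$, so it suffices to bound $R$. Suppose that $R$ is large.

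*The case $n\ge5$.* Equations (13) give $w^{(n-2)}=-y+O(|z|)$ and $w^{(n-1)}=-\dot y+O(|z|)$. They also give $\ddot y+y^3=l(y,z)$ with $l$ linear. Thus $|\dot{\mathcal E}|\le CR^3$. While $\mathcal E^{1/4}\ge R/4$, the point $(y,\dot y)$ makes turns of duration $\asymp1/R$, which after rescaling are close to closed orbits of

$$X_0=\dot y\,\partial_y-y^3\partial_{\dot y}.$$

Give $y$ weight 1 and $\dot y$ weight 2. Odd functions have zero mean on the orbits of $X_0$. So $X_0$ is invertible on smooth odd weighted-homogeneous functions on the punctured plane, and $X_0^{-1}$ lowers the weight by one. We can therefore solve

$$X_0Z=BZ-ye-l(y,Z)\,\partial_{\dot y}Z$$

weight by weight, starting from weight zero, until the error has weight at most $-n$. Then $\tilde z=z-Z(y,\dot y)$ satisfies

$$\dot{\tilde z}=(B+O(R^{-2}))\tilde z+O(R^{-n})$$

whenever $\mathcal E^{1/4}\ge R/4$.

Any time with $\mathcal E^{1/4}\ge R/2$ is the center of an interval of length $cR$ on which this holds. Hyperbolicity gives $\tilde z=O(R^{-n})$ at such a time. Since each component of $z$ is the derivative of the preceding one, the leading terms of $Z$ give

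$$w^{(i)}=-X_0^{-(n-2-i)}y+O(R^{2-n+i}),\qquad 0\le i\le n-2, \tag{14}$$

where the main term has weight $3-n+i$.

By (13), $(y^3-y)\dot y+(Pw)(Q\dot w)=(Pw)\dot w$. A product $w^{(i)}w^{(j)}$ with $i+j$ odd is the derivative of a quadratic form. Also $\dot w\,w^{(2j+1)}$ equals $(-1)^j(w^{(j+1)})^2$ up to such a derivative. We obtain a polynomial $\mathcal V=\mathcal E+O(R^3)$ with

$$\dot{\mathcal V}=(-1)^m(w^{(m+1)})^2+\sum_{j\le m}c_j(w^{(j)})^2 .$$

Since $m+1\le n-2$, (14) shows that over a turn the first term dominates the others by a factor of order $R^2$. So $(-1)^m\mathcal V$ increases by a definite amount on every turn with $\mathcal E^{1/4}\ge R/2$.

*The case $n=3$.* Here (13) becomes $\ddot y+\dot y+3y+y^3=4w$. Then $\dot{\mathcal E}=-\dot y^2+O(R^3)$, and the same conclusion holds with $\mathcal V=\mathcal E$.

In either case, start at a time with $\mathcal E\ge R^4/2$, and follow the trajectory in the time direction in which $\mathcal V$ increases. After each turn $\mathcal E\ge R^4/2-CR^3$. The argument thus repeats forever and $\mathcal V\to\infty$, a contradiction.

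So all trajectories bounded on $\mathbb R$ lie in one ball. Their union $K_n$ is closed, hence compact, and a smooth flow on a compact set has finite entropy.

Finally, the points whose forward trajectory stays in a given ball form a forward invariant set of finite volume. Almost all of them are recurrent, and therefore belong to $K_n$. This proves Theorem 1(d).

### 3.2. Systems with $n$ cubic nonlinearities (A2_$n$D)

If 4 divides $n$, the invariant subspace $x_{k+4}=x_k$ carries A2_4D. So we take $n=4$. With $x_{1,3}=X\pm a$ and $x_{2,4}=Y\pm b$, system (2) becomes

$$\begin{aligned}\dot X&=Y^3-Y+3Yb^2,&\dot a&=(1+3Y^2+b^2)b,\\ \dot Y&=X^3-X+3Xa^2,&\dot b&=-(1+3X^2+a^2)a.\end{aligned} \tag{15}$$

Put $w=a+ib$ and $h=\frac14(X^2-Y^2)(2-X^2-Y^2)$. Then

$$\dot h=3XY\big[(1-X^2)b^2-(1-Y^2)a^2\big]. \tag{16}$$

#### 3.2.1. Chaos near a heteroclinic cycle

In the invariant plane $w=0$, we have $h>0$ on the sector $X>|Y|$, $X^2+Y^2<2$. Its boundary is a heteroclinic cycle

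$$(0,0)\xrightarrow{\ \gamma_1\ }(1,-1)\xrightarrow{\ \gamma_2\ }(1,1)\xrightarrow{\ \gamma_3\ }(0,0).$$

The vertices have eigenvalues $\pm\lambda,\pm i\omega$, with $(\lambda,\omega)=(1,1)$ at the origin and $(2,4)$ at the other two.

In Hamiltonian systems, loops to such saddle-centers are a known source of horseshoes [Lerman, 1991; Mielke *et al.*, 1992]. Here no first integral is available, and we use Lemma 1 instead.

**Scattering along the connections.** Let $\mathsf w(t)$ solve the linearized $w$-equation along $\gamma_i$, and let $\mathsf h(t)$ be obtained by integrating (16). The limits

$$\mathsf h^\pm=\mathsf h(\pm\infty),\qquad \mathsf w^\pm=\lim_{t\to\pm\infty}e^{i\omega t}\mathsf w(t)$$

exist, where $\omega$ belongs to the corresponding vertex. The maps $\mathsf w(0)\mapsto\mathsf w^\pm$ are real-linear isomorphisms.

**Lemma 4.** *On each connection, $q_i=\mathsf h^+-\mathsf h^-$ is an indefinite quadratic form in $\mathsf w(0)$, and*

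$$|\mathsf w^+|^2-|\mathsf w^-|^2=-k_iq_i,\qquad k_1=k_3=0,\quad k_2>0.$$

*Proof.* On the segments $Y=\pm X$ put $S=X^2$. Then

$$\dot S=\mp2S(1-S),\qquad \dot{\mathsf w}=-i(1+3S)\mathsf w,\qquad \dot{\mathsf h}=\tfrac32\dot S\operatorname{Re}\mathsf w^2 .$$

So $|\mathsf w|$ is constant and $\mathsf w^2\propto S^{\pm i}(1-S)^{\mp4i}$. Therefore $q_i=\operatorname{Re}(\zeta_i\mathsf w(0)^2)$, where $\zeta_i$ is a nonzero multiple of the Beta value $B(1\pm i,1\mp4i)\neq0$.

On the arc, $X^2=1+s$, $Y^2=1-s$ and $XY=\tanh2t$, with $s=\operatorname{sech}2t$. The quantities $P=|\mathsf w|^2$ and $Q+iM=\mathsf w^2$ satisfy

$$\dot P=-6sM,\qquad\dot Q=8M,\qquad\dot M=-8Q-6sP,\qquad\dot{\mathsf h}=\tfrac32\dot sP.$$

With $\mu_j=\int_{\mathbb R}s^jM\,dt$, the total changes of $P$ and $\mathsf h$ are $-6\mu_1$ and $9\mu_2$.

Multiply $\ddot M=-64M+36s^2M-6\dot sP$ by $s^j$ and integrate by parts. Using $\partial_t^2s^j=4j^2s^j-4j(j+1)s^{j+2}$, we find

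$$(j^2+16)\,\mu_j=\Big(j(j+1)+\frac{9j}{j+1}\Big)\mu_{j+2},\qquad j\ge1 .$$

Thus $\mu_j$ is a positive multiple of $\mu_1$ or of $\mu_2$, according to parity, with a factor independent of the solution. But $\mu_j/\int s^j\to M(0)$ as $j\to\infty$. Hence $\mu_1$ and $\mu_2$ are both positive multiples of the indefinite form $M(0)$. ∎

**Passage near a vertex.** Let $\Sigma_i$ consist of the points whose $(X,Y)$ lies on a short segment transversal to $\gamma_i$ at $\gamma_i(0)$. Use on it the coordinates $\mathsf h=h/\delta$ and $\mathsf w=w/\sqrt\delta$. We claim that, as $\delta\to0$ with $\ln\delta\in4\pi\mathbb Z$, the passage $\Sigma_i\to\Sigma_{i+1}$ converges in $C^1$, on compact subsets of $\{\mathsf h^+>0\}$, to the map

$$\hat{\mathsf h}^-=\mathsf h^+,\qquad \hat{\mathsf w}^-=(\kappa\mathsf h^+)^{i\omega/\lambda}\,\mathsf w^+ \tag{17}$$

with a constant $\kappa>0$.

Let $p$ be the vertex between the two sections. Write $\gamma_i(t)\sim p+e^{-\lambda t}e_s$ as $t\to\infty$, and $\gamma_{i+1}(t)\sim p+e^{\lambda t}e_u$ as $t\to-\infty$. The quadratic part of $h$ at $p+\xi_1e_s+\xi_2e_u$ is $\xi_1\xi_2/\kappa$, with $\kappa>0$.

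Put $(X,Y)=\gamma_i(t)+\delta v$ and $t_\delta=\ln(1/\delta)/2\lambda$. The equations for $v$ and $\mathsf w$ differ from their limits at $\delta=0$ by $O(\delta|v|^2+\delta|v|)$ and $O(\delta|v|+\delta)$, respectively. Their linear propagators are bounded by $Ce^{\lambda(t-t')}$ and $C$.

Variation of constants, with the bootstrap bounds $|v|\le Ce^{\lambda t}$ and $|\mathsf w|\le C$, then shows that on $[0,t_\delta]$ both $e^{-\lambda t}v$ and $\mathsf w$ are within $O(\sqrt\delta)$ of their values for $\delta=0$. By (16), so is $h/\delta$. For $\delta=0$, the vector $e^{-\lambda t}v$ tends to a multiple of $e_u$, and the value of $h$ identifies this multiple. Since $\omega t_\delta\in2\pi\mathbb Z$, we get

$$\delta^{-1/2}\big((X,Y)-p,\ w\big)\big|_{t=t_\delta}\to(e_s+\kappa\mathsf h^+e_u,\ \mathsf w^+).$$

The estimates also hold for complex initial data in compact sets, so the convergence is in $C^1$. Flowing backwards from $\Sigma_{i+1}$ similarly gives $(\kappa\hat{\mathsf h}^-e_s+e_u,\hat{\mathsf w}^-)$. On the scale $\sqrt\delta$, the flow near $p$ converges in $C^1$ to the linear flow, which joins these two points exactly when (17) holds. The implicit function theorem proves the claim.

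**Steering.** On each connection choose a zero of $q_i$ with $|\mathsf w^-|=1$. There $dq_i$ is nonzero and vanishes in the radial direction, so $(\mathsf h^+,\mathsf h^-,|\mathsf w^-|^2)$ are local coordinates on $\Sigma_i$. Rescale them by

$$\mathsf h^\pm=\eta I_\pm,\qquad|\mathsf w^-|^2=1+\eta z,\qquad\ln\eta\in2\pi\mathbb Z.$$

On compact boxes with $I_+>0$, the arguments of $\mathsf w^\pm$ are constant up to $O(\eta)$ in $C^1$. By Lemma 4, and since $\omega/\lambda$ is an integer, (17) follows from

$$I_+=\alpha+O(\eta),\qquad\hat I_-=I_+,\qquad\hat z=z-k_i(I_+-I_-).$$

Here $\alpha$ is any term of a fixed positive two-sided geometric progression of ratio $e^{2\pi}$, which depends on $i$. Substituting the first equation in the others gives the form (3).

Choose the labels as follows.

- On $\gamma_1$, use a single label $\alpha_1$.
- On $\gamma_2$, allow one label below $\alpha_1$ and one above.
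- On $\gamma_3$, allow any two labels.

One round changes $z$ by $-k_2(\alpha_2-\alpha_1)$, up to the opponent's errors. The player picks $\alpha_2$ to push $z$ toward zero. This keeps $z$ bounded and leaves him two free choices of $\alpha_3$.

Now fix $\eta$ small, and then $\delta$ small. In the coordinates $(\mathsf h,\mathsf w)$, the true passage differs from (17) by a $C^1$-small function. Subtracting this function from $\hat X$ in the equations preserves the form (3). Lemma 1 gives $h_{\rm top}>0$.

#### 3.2.2. Invariant tori of A2_4D

System (15) is reversible under $(Y,b)\mapsto(-Y,-b)$. Put $X=1+x$. The linear solutions at the steady state $X=1$, $Y=a=b=0$ are

$$x=A\cos\theta_1,\quad Y=\sqrt2A\sin\theta_1,\quad a=B\cos\theta_2,\quad b=-2B\sin\theta_2,$$

with frequencies $\sqrt2$ and $2$. The quadratic and cubic terms contribute additively to the first frequency corrections.

The quadratic terms give $\ddot x+2x=-3x^2-3a^2$ and $\ddot a+4a=-6xa$. The second-order solutions are

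$$x^{(2)}=-\tfrac34(A^2+B^2)+\tfrac14A^2\cos2\theta_1+\tfrac3{28}B^2\cos2\theta_2,\qquad a^{(2)}=\sum_\pm\frac{3AB\cos(\theta_2\pm\theta_1)}{2\pm4\sqrt2}.$$

The resonant third-order terms shift the two squared frequencies by

$$-\tfrac{15}4A^2-\tfrac{81}{14}B^2\qquad\text{and}\qquad-\tfrac{81}{14}A^2-\tfrac{117}{28}B^2 .$$

Averaging the cubic terms of (15) replaces the two squared frequencies by

$$(1-\tfrac32A^2-6B^2)(2+\tfrac34A^2+\tfrac32B^2)\qquad\text{and}\qquad(1+3A^2+3B^2)(4+\tfrac32A^2+\tfrac34B^2).$$

Altogether, up to terms of order four,

$$\omega_1^2=2-6A^2-\tfrac{114}7B^2,\qquad \omega_2^2=4+\tfrac{54}7A^2+\tfrac{60}7B^2 .$$

The determinant of the coefficients is $3636/49\ne0$, so Sec. 2.2 applies. The cyclic shift of the variables and the central symmetry carry the tori to the other three steady states. This completes the proof of Theorem 2.

## 4. Conclusions and open problems

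We have proved that quasi-periodic and chaotic motion coexist in A2_4D, in all systems A2_$n$D with $4\mid n$, and in infinitely many systems A1_$n$D, the first being A1_8D. For one cubic nonlinearity we have determined exactly which even chains are chaotic.

Parity decides what happens at large amplitude. The even chains of Theorem 1(b) contain linear oscillators that can store arbitrary energy and drive the nonlinear variable. In the odd chains the corresponding linear subsystem is hyperbolic, and no large bounded trajectory exists.

For $\sigma=-1$ and even $n\ge6$, system (1) has no positive circuit at any point, yet its entropy is infinite. Thomas suggested that chaos requires circuits of both signs (see Basios & Antonopoulos [2019]). This rule therefore fails for conservative systems, if chaos means positive topological entropy.

Three problems remain open. The first is to prove the existence of the thin chaotic layers and of the tori observed in A1_3D and A2_3D. The second is to treat A2_$n$D for the other dimensions not divisible by 4. The third is to decide whether the constant $\omega/24\pi$ in Theorem 1 is sharp.
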